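\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{claimproof}{\par\noindent\ignorespaces}{\hfill$\diamondsuit$\par\medskip}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the preserver theorem for SMAs]{A short proof of the Gogi\'c--Toma\v{s}evi\'c preserver theorem for structural matrix algebras}
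\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A structural matrix algebra (SMA) is a subalgebra of the complex matrix algebra $M_n$ containing the diagonal matrices. Extending theorems of Petek and \v{S}emrl, Gogi\'c and Toma\v{s}evi\'c determined the SMAs $\mathcal{A}$ for which every injective continuous map $\mathcal{A} \to M_n$ preserving commutativity and spectrum is a Jordan embedding.

We give a short self-contained proof of their theorem. Its main step is to compute the sum and the product of the images of two orthogonal idempotents. No earlier preserver theorem and no projective geometry is used. The cases of $M_n$ and of the block upper-triangular algebras, on which the original proof rests, come out as consequences.
\end{abstract}

\maketitle

\section{Introduction}

A linear map $\phi$ between complex associative algebras is a \emph{Jordan homomorphism} if it respects the product $ab+ba$ or, equivalently, if $\phi(a^2)=\phi(a)^2$ for all $a$. An injective one is called a \emph{Jordan embedding}. For the algebra $M_n$ of complex $n\times n$ matrices, it is classical (see \cite{Herstein}) that the nonzero Jordan endomorphisms are the maps
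\begin{equation}\label{eq:inner}
X \mapsto TXT^{-1} \qquad \text{and} \qquad X \mapsto TX^tT^{-1},
\end{equation}
with $T$ invertible. Improving on his joint work with Petek \cite{PetekSemrl}, \v{S}emrl showed that these maps can be recognized without assuming linearity.

\begin{theorem}[{\cite[Theorem 1.1]{Semrl}}]\label{thm:Semrl}
For $n \ge 3$, every continuous commutativity and spectrum preserving map $M_n \to M_n$ is one of the maps \eqref{eq:inner}.
\end{theorem}

\v{S}emrl's proof uses the fundamental theorem of projective geometry. Other proofs, which also cover smaller sets of matrices, were given by Chirvasitu, Gogi\'c and Toma\v{s}evi\'c \cite{CGT} and by Chirvasitu \cite{Chirvasitu}, the latter again through a variant of the fundamental theorem.

As for subalgebras, Petek \cite{Petek} treated self-maps of the upper-triangular algebra $\ca{T}_n$. Gogi\'c, Petek and Toma\v{s}evi\'c \cite{GPT} then proved, by induction on $n$, the analogue of Theorem \ref{thm:Semrl} for injective maps from a block upper-triangular algebra to $M_n$. Finally, Gogi\'c and Toma\v{s}evi\'c \cite{GT} settled the problem for all \emph{structural matrix algebras} (SMAs), the algebras spanned by the matrix units indexed by a quasi-order. They showed that all injective continuous commutativity and spectrum preservers from such an algebra to $M_n$ are Jordan embeddings exactly when any two distinct comparable indices are both comparable with some third index. Their proof invokes Theorem \ref{thm:Semrl}, the $3\times 3$ case of \cite{GPT}, and a theorem from \cite{GT0} on simultaneous diagonalization inside an SMA. It describes the closure of the set of rank-one non-nilpotents, splits the quasi-order into a multiplicative and an antimultiplicative part, and then identifies the map explicitly.

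\smallskip

Our aim is to prove their result, Theorem \ref{thm:main} below, directly. A preserver $\phi$ is easily seen to respect squares, so there is no need to identify it: only its linearity is in question. Since $\phi$ is additive on orthogonal idempotents, linearity reduces to the additivity of the one-variable functions
$$x \mapsto \phi(E_{ii}+xE_{ij})-\phi(E_{ii}).$$
A chain of three indices carries three such functions, and all three are controlled by the orthogonal idempotents
$$P=\begin{bmatrix} 1 & x & xy+z \\ 0&0&0 \\ 0&0&0\end{bmatrix}, \qquad Q=\begin{bmatrix} 0&0&-z \\ 0&0&-y \\ 0&0&1\end{bmatrix}.$$
The fact that $P+Q$ does not depend on $z$ settles the corner position, and $PQ=0$ settles the other two. For the converse, one construction replaces the two used in \cite{GT}.

Several ingredients are borrowed, although all are proved here. The connectedness argument in Lemma \ref{le:basic} is \v{S}emrl's \cite[Lemma 2.1]{Semrl}. Its consequences, and the final passage from rank-one idempotents to all matrices, are used in essentially the same way in \cite{GT}. Our counterexample adapts the twisting of off-diagonal entries from \cite[Example 7]{PetekSemrl}, as modified in \cite{GT}. Deducing linearity from additivity on orthogonal idempotents is the theme of the Gleason-type theorems for skew projections of Mushtari and Matveichuk \cite{MM, Mushtari}, and reading off sums and products from an incidence relation is a classical idea of projective geometry.

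\smallskip

Section \S\ref{sec:prel} fixes the notation and records the basic properties of preservers. Theorem \ref{thm:main} is stated and proved in Section \S\ref{sec:main}. In Section \S\ref{sec:remarks} we examine the role of injectivity and recover Theorem \ref{thm:Semrl}.

\section{Notation and Preliminaries}\label{sec:prel}

Our notation is mostly that of \cite{GT}. Fix $n\in\N$ and put $[1,n]:=\{1,\ldots,n\}$.
\begin{itemize}
\item $E_{ij}$ are the matrix units of $M_n$, $e_1,\ldots,e_n$ is the standard basis of $\C^n$, and $\ca{D}_n$ is the algebra of diagonal matrices.
\item A matrix is \emph{supported} in a set of positions if all its other entries vanish.
\item Matrices $A$ and $B$ are \emph{orthogonal}, written $A\perp B$, if $AB=BA=0$.
\item $\C[X]$ is the algebra of polynomials in a matrix $X$, and $\ca{A}^\times$ is the group of invertible elements of a unital algebra $\ca{A}$.
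\end{itemize}

Throughout, $\rho$ is a \emph{quasi-order} (a reflexive and transitive relation) on $[1,n]$, and
$$\ca{A}_\rho:=\spn\{E_{ij} : (i,j)\in\rho\}$$
is the associated SMA. We write
$$\rho^\times:=\{(i,j)\in\rho : i\ne j\}, \qquad \rho(i):=\{j : (i,j)\in\rho\}, \qquad \rho^{-1}(i):=\{j : (j,i)\in\rho\},$$
and call $i$ and $j$ \emph{comparable} if $j\in\rho(i)\cup\rho^{-1}(i)$.

The matrices with $n$ distinct eigenvalues are dense in $\ca{A}_\rho$. Indeed, the discriminant of the characteristic polynomial is a polynomial function on the vector space $\ca{A}_\rho$, and it is nonzero at $\diag(1,\ldots,n)$.

By a \emph{preserver} we mean a continuous map $\phi:\ca{A}_\rho\to M_n$ which sends commuting matrices to commuting matrices, and for which $\phi(X)$ and $X$ always have the same set of eigenvalues. If $\phi$ is an (injective) preserver, then so are $\phi(\cdot)^t$, $T\phi(\cdot)T^{-1}$ for $T\in M_n^\times$, and $\phi(S(\cdot)S^{-1})$ for $S\in\ca{A}_\rho^\times$.

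\begin{lemma}\label{le:basic}
Let $\phi:\ca{A}_\rho\to M_n$ be a preserver.
\begin{enumerate}[(a)]
\item For every $X\in\ca{A}_\rho$ and every polynomial $p$ we have $\phi(p(X))=p(\phi(X))$ and $\tr\phi(X)=\tr X$. In particular, $\phi(\lambda X)=\lambda\phi(X)$ for $\lambda \in \C$, $\phi(X^2)=\phi(X)^2$, and $\phi$ sends rank-one idempotents to rank-one idempotents.
\item If $P_1,\ldots,P_m\in\ca{A}_\rho$ are pairwise orthogonal idempotents, then so are their images, and $\phi(\sum_l\lambda_lP_l)=\sum_l\lambda_l\phi(P_l)$ for all $\lambda_1,\ldots,\lambda_m\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Omega$ be the set of diagonal matrices with distinct diagonal entries. It is dense in $\ca{D}_n$. It is also connected, since the complex line through two of its points has only finitely many points outside $\Omega$.

By density and continuity we may assume that $X=SD_0S^{-1}$ with $D_0\in\Omega$ and $S\in M_n^\times$. Then $S\ca{D}_nS^{-1}=\C[X]\subseteq\ca{A}_\rho$, and $\phi(X)=TD_0T^{-1}$ for some $T\in M_n^\times$. For $D\in\ca{D}_n$, the matrix
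$$\psi(D):=T^{-1}\phi(SDS^{-1})T$$
commutes with $\psi(D_0)=D_0$, so it is diagonal. If $D\in\Omega$, then $\psi(D)$ therefore arises from $D$ by a unique permutation of the diagonal entries. By continuity this permutation is locally constant on $\Omega$, and it is trivial at $D_0$. Hence $\psi$ is the identity on $\Omega$, and so on $\ca{D}_n$. Taking $D=p(D_0)$ gives $\phi(p(X))=Tp(D_0)T^{-1}=p(\phi(X))$. Also, $\tr\phi(X)=\tr D_0=\tr X$. For the last assertion, recall that the rank of an idempotent equals its trace.

(b) By (a), the restriction of $\phi$ to each $\C[X]$ is an algebra homomorphism. For $X=\sum_l lP_l$, the algebra $\C[X]$ contains every $P_l$.
\end{proof}

\section{Main result}\label{sec:main}

Let $\phi:\ca{A}_\rho\to M_n$ be a preserver and let $(i,j)\in\rho^\times$. For $x\in\C$, the matrices $E_{ii}+xE_{ij}$ and $E_{jj}-xE_{ij}$ are orthogonal idempotents with sum $E_{ii}+E_{jj}$. By Lemma \ref{le:basic}(b), we can thus define $F_{ij}:\C\to M_n$ by either of the two expressions
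\begin{equation}\label{eq:F}
F_{ij}(x):=\phi(E_{ii}+xE_{ij})-\phi(E_{ii})=\phi(E_{jj})-\phi(E_{jj}-xE_{ij}).
\end{equation}

\begin{lemma}\label{le:F}
Let $\phi:\ca{A}_\rho\to M_n$ be a preserver.
\begin{enumerate}[(a)]
\item Let $k\in[1,n]$. With $j$ running over $\rho(k)\setminus\{k\}$ and $i$ over $\rho^{-1}(k)\setminus\{k\}$, for all $x_1,\ldots,x_n\in\C$ we have
\begin{align}
\phi\Big(E_{kk}+\sum_j x_jE_{kj}\Big)&=\phi(E_{kk})+\sum_jF_{kj}(x_j),\label{eq:row}\\
\phi\Big(E_{kk}-\sum_i x_iE_{ik}\Big)&=\phi(E_{kk})-\sum_iF_{ik}(x_i).\label{eq:column}
\end{align}
\item If $(i,j)\in\rho^\times$ and $F_{ij}$ is additive, then $F_{ij}(x)=x\phi(E_{ij})$ for all $x\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each side of each of the identities
\begin{align*}
\Big(E_{kk}+\sum_jx_jE_{kj}\Big)+\sum_j(E_{jj}-x_jE_{kj})&=E_{kk}+\sum_jE_{jj},\\
\Big(E_{kk}-\sum_ix_iE_{ik}\Big)+\sum_i(E_{ii}+x_iE_{ik})&=E_{kk}+\sum_iE_{ii}
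\end{align*}
is a sum of pairwise orthogonal idempotents. Apply Lemma \ref{le:basic}(b) and \eqref{eq:F}.

(b) For $m\in\N$, the additivity of $F_{ij}$ and the homogeneity of $\phi$ give
$$F_{ij}(x)=\tfrac1mF_{ij}(mx)=\phi\left(\tfrac1mE_{ii}+xE_{ij}\right)-\tfrac1m\phi(E_{ii}).$$
As $m\to\infty$, the right-hand side tends to $\phi(xE_{ij})=x\phi(E_{ij})$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $\phi:\ca{A}_\rho\to M_n$ be a preserver, and let $i,j,k$ be distinct indices with $(i,j),(j,k)\in\rho$.
\begin{enumerate}[(a)]
\item $F_{ik}$ is additive.
\item If $\phi(E_{ik})\ne0$, then $F_{ij}$ and $F_{jk}$ are additive as well.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{le:basic}, $\phi(E_{11}),\ldots,\phi(E_{nn})$ are pairwise orthogonal rank-one idempotents. After conjugating $\phi$, we may assume that $\phi(E_{ll})=E_{ll}$ for all $l$. For $x,y,z\in\C$, the matrices
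$$P:=E_{ii}+xE_{ij}+(xy+z)E_{ik},\qquad Q:=E_{kk}-yE_{jk}-zE_{ik}$$
are orthogonal rank-one idempotents in $\ca{A}_\rho$. By \eqref{eq:row} and \eqref{eq:column},
\begin{equation}\label{eq:PQ}
\phi(P)=E_{ii}+F_{ij}(x)+F_{ik}(xy+z),\qquad \phi(Q)=E_{kk}-F_{jk}(y)-F_{ik}(z).
\end{equation}

(a) The sum $P+Q$ does not depend on $z$, so neither does $\phi(P)+\phi(Q)=\phi(P+Q)$. Comparing with $z=0$, we get $F_{ik}(xy+z)-F_{ik}(z)=F_{ik}(xy)$. Now put $y=1$.

(b) For $(a,b)\in\rho^\times$ and $l\notin\{a,b\}$ we have $E_{aa}+xE_{ab}\perp E_{ll}$. Hence, by Lemma \ref{le:basic}(b),
\begin{equation}\label{eq:support}
F_{ab}(x)\text{ is supported in }\{a,b\}\times\{a,b\}.
\end{equation}
By (a) and Lemma \ref{le:F}(b), $F_{ik}(z)=zG$, where $G:=\phi(E_{ik})\ne0$. Since $G^2=\phi(E_{ik}^2)=0$ and $E_{ii}+G=\phi(E_{ii}+E_{ik})$ is idempotent, we have $G=E_{ii}G+GE_{ii}$. Together with \eqref{eq:support}, this gives $G=\alpha E_{ik}+\beta E_{ki}$ for some scalars $\alpha,\beta$, and $G^2=0$ forces $\alpha\beta=0$. Replacing $\phi$ by $\phi(\cdot)^t$ if necessary, we may assume that $G=\alpha E_{ik}$ with $\alpha\ne0$.

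We now specialize \eqref{eq:PQ} in three ways, using \eqref{eq:support} and the fact that $\phi(P)$ and $\phi(Q)$ have rank one and trace one.
\begin{itemize}
\item For $y=0$ and $z=1$, the $k$-th column of $\phi(P)=E_{ii}+F_{ij}(x)+\alpha E_{ik}$ is $\alpha e_i\ne0$. So $\phi(P)$ is supported in the $i$-th row, and its $(i,i)$ entry is $1$. Thus $F_{ij}(x)=f(x)E_{ij}$ for a scalar $f(x)$.
\item For $x=0$ and $z=1$, the $i$-th row of $\phi(Q)=E_{kk}-F_{jk}(y)-\alpha E_{ik}$ is $-\alpha e_k^t\ne0$. So $\phi(Q)$ is supported in the $k$-th column, and its $(k,k)$ entry is $1$. Thus $F_{jk}(y)=h(y)E_{jk}$ for a scalar $h(y)$.
\item For $z=0$, the relation $\phi(P)\phi(Q)=0$ now reads
$$0=\big(E_{ii}+f(x)E_{ij}+\alpha xyE_{ik}\big)\big(E_{kk}-h(y)E_{jk}\big)=\big(\alpha xy-f(x)h(y)\big)E_{ik}.$$
\end{itemize}
Therefore $f(1)h(1)=\alpha\ne0$, and both $f(x)=\alpha x/h(1)$ and $h(y)=\alpha y/f(1)$ are additive.
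\end{proof}

\begin{theorem}[Gogi\'c and Toma\v{s}evi\'c {\cite[Theorem 3.7]{GT}}]\label{thm:main}
For an SMA $\ca{A}_\rho\subseteq M_n$, conditions (i) and (ii) below are equivalent.
\begin{enumerate}[(i)]
\item $\abs{(\rho(i)\cup\rho^{-1}(i))\cap(\rho(j)\cup\rho^{-1}(j))}\ge3$ whenever $(i,j)\in\rho^\times$.
\item All injective continuous commutativity and spectrum preserving maps $\phi:\ca{A}_\rho\to M_n$ are Jordan embeddings.
\end{enumerate}
\end{theorem}

\begin{proof}
The intersection in (i) always contains $i$ and $j$, so (i) says that some third index is comparable with both.

\smallskip

\noindent\fbox{$(i)\implies(ii)$} For an injective preserver $\phi$, let $L_\phi:\ca{A}_\rho\to M_n$ be the linear map which agrees with $\phi$ on the matrix units. We show that $\phi=L_\phi$.

\begin{claim}\label{cl:rows}
Every injective preserver $\phi$ agrees with $L_\phi$ on $E_{kk}\ca{A}_\rho$ and on $\ca{A}_\rho E_{kk}$, for all $k\in[1,n]$.
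\end{claim}
\begin{claimproof}
Since $\phi(0)=0$, no matrix unit is sent to zero. Given $(i,j)\in\rho^\times$, choose $l\notin\{i,j\}$ comparable with both $i$ and $j$. Proposition \ref{prop:chain} applies to the triple $(l,i,j)$ if $(l,i)\in\rho$, to $(i,j,l)$ if $(j,l)\in\rho$, and to $(i,l,j)$ otherwise. In each case $F_{ij}$ is additive, so $F_{ij}(x)=x\phi(E_{ij})$ by Lemma \ref{le:F}(b).

Now let $X$ lie in $E_{kk}\ca{A}_\rho$ or in $\ca{A}_\rho E_{kk}$. If $X_{kk}=1$, then $\phi(X)=L_\phi(X)$ by \eqref{eq:row} or \eqref{eq:column}. The case $X_{kk}\ne0$ follows by homogeneity, and the case $X_{kk}=0$ by continuity.
\end{claimproof}

\begin{claim}\label{cl:idempotents}
Every injective preserver $\phi$ agrees with $L_\phi$ on the rank-one idempotents of $\ca{A}_\rho$.
\end{claim}
\begin{claimproof}
Let $P$ be such an idempotent. As $\tr P=1$, we can choose $k$ with $P_{kk}\ne0$. Put $R:=PE_{kk}/P_{kk}\in\ca{A}_\rho$. Since $P$ has rank one, $PE_{kk}P=P_{kk}P$, that is, $RP=P$. The matrix $N:=R-E_{kk}$ is supported in the $k$-th column and $N_{kk}=0$, so $N^2=0$. Hence $S:=I+N$ lies in $\ca{A}_\rho^\times$, and $SE_{kk}=R$.

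Claim \ref{cl:rows}, applied to the injective preserver $\phi(S(\cdot)S^{-1})$, shows that $\phi$ is linear on the subspace $SE_{kk}\ca{A}_\rho S^{-1}=R\ca{A}_\rho$. This subspace contains $PE_{jj}=RPE_{jj}$ for every $j$. Since also $PE_{jj}\in\ca{A}_\rho E_{jj}$, Claim \ref{cl:rows} for $\phi$ itself gives
$$\phi(P)=\sum_{j=1}^n\phi(PE_{jj})=\sum_{j=1}^nL_\phi(PE_{jj})=L_\phi(P),$$
as required.
\end{claimproof}

A matrix $X\in\ca{A}_\rho$ with $n$ distinct eigenvalues is a linear combination of its spectral idempotents. These are pairwise orthogonal, have rank one, and lie in $\C[X]\subseteq\ca{A}_\rho$. So $\phi(X)=L_\phi(X)$ by Lemma \ref{le:basic}(b) and Claim \ref{cl:idempotents}, and $\phi=L_\phi$ by density. Thus $\phi$ is linear. It preserves squares by Lemma \ref{le:basic}(a), so it is a Jordan embedding.

\smallskip

\noindent\fbox{$(ii)\implies(i)$} Suppose that $(r,s)\in\rho^\times$ and that no third index is comparable with both $r$ and $s$. We construct a nonlinear injective preserver from two observations.

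First, for $c\in\C$ with $\abs{c}=1$, let $\theta_c:\ca{A}_\rho\to\ca{A}_\rho$ multiply the $(r,s)$ entry by $c$ and the $(s,r)$ entry by $c^{-1}$, leaving the other entries unchanged. Then $\theta_c$ is an algebra automorphism. To see this, let $(i,j),(j,k)\in\rho$; we need $\theta_c(E_{ij})\theta_c(E_{jk})=\theta_c(E_{ik})$. If $\{r,s\}\not\subseteq\{i,j,k\}$, all three matrix units are fixed. Otherwise $\{i,j,k\}=\{r,s\}$, because $i,j,k$ are pairwise comparable, and $\theta_c$ acts on all three as conjugation by $I+(c-1)E_{rr}$.

Second, put
$$v(X):=(X_{rr}-X_{ss},\,X_{rs},\,X_{sr})\in\C^3.$$
If $X,Y\in\ca{A}_\rho$ commute, then $v(X)$ and $v(Y)$ are linearly dependent. Indeed, if $i,k\in\{r,s\}$ and $(i,j),(j,k)\in\rho$, then $(r,j),(j,s)\in\rho$ by transitivity, so $j\in\{r,s\}$. Passing to the $2\times2$ submatrix indexed by $\{r,s\}$ is therefore multiplicative on $\ca{A}_\rho$, and the submatrices of $X$ and $Y$ commute. Up to sign, the entries of their commutator are the three $2\times2$ minors of the matrix with rows $v(X)$ and $v(Y)$.

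Writing $\norm{\cdot}_1$ for the sum of the moduli of the entries, define
\begin{equation}\label{eq:twist}
\phi(X):=\theta_{c(X)}(X),\qquad c(X):=\exp\left(2\pi\mathrm{i}\,\frac{\abs{X_{rr}-X_{ss}}}{\norm{v(X)}_1}\right),
\end{equation}
with $c(X):=1$ when $v(X)=0$.
\begin{itemize}
\item The map $\phi$ is clearly continuous where $v\ne0$. At the remaining points, continuity follows from the estimate $\norm{\phi(Y)-Y}_1\le2\norm{v(Y)}_1$, valid for all $Y\in\ca{A}_\rho$.
\item It is injective: we have $c(\phi(X))=c(X)$, so $X=\theta_{c(\phi(X))}^{-1}(\phi(X))$.
\item It preserves spectrum, since each automorphism $\theta_c$ preserves minimal polynomials.
\item It preserves commutativity. Let $X$ and $Y$ commute. If $v(X)$ and $v(Y)$ are both nonzero, they are proportional, and $c(X)=c(Y)$. Otherwise one of $X,Y$ is fixed by every $\theta_c$. In both cases a single automorphism $\theta_c$ sends $X$ to $\phi(X)$ and $Y$ to $\phi(Y)$.
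\item It is not additive, since it fixes $E_{rr}$ and $E_{rs}$ but sends $E_{rr}+E_{rs}$ to $E_{rr}-E_{rs}$.
\end{itemize}
Hence (ii) fails.
\end{proof}

\section{Examples and final remarks}\label{sec:remarks}

In the proof of linearity, injectivity served only to verify the hypothesis $\phi(E_{ik})\ne0$ of Proposition \ref{prop:chain}(b). That hypothesis cannot be dropped.

\begin{example}
Let $\phi_0$ be the map \eqref{eq:twist} on $\ca{T}_2$, with $(r,s)=(1,2)$. For $X\in\ca{T}_3$, let $X'$ be its upper left $2\times2$ block. Then $\phi(X):=\diag(\phi_0(X'),X_{33})$ is a preserver on $\ca{T}_3$ with $\phi(E_{13})=0$, and
$$F_{12}(x)=\exp\left(\frac{2\pi\mathrm{i}}{1+\abs{x}}\right)xE_{12}$$
is not additive. All preservers $\ca{T}_n\to\ca{T}_n$ are described in \cite{Petek}.
\end{example}

\begin{remark}
Suppose that for every $(i,k)\in\rho^\times$ there is $j\notin\{i,k\}$ with $(i,j),(j,k)\in\rho$. Then Proposition \ref{prop:chain}(a) alone makes every $F_{ik}$ additive. Claims \ref{cl:rows} and \ref{cl:idempotents} then hold for all preservers, so every preserver on $\ca{A}_\rho$, injective or not, is a Jordan homomorphism. This applies to $M_n$ for $n\ge3$. In view of the classical description \eqref{eq:inner}, we obtain Theorem \ref{thm:Semrl}.
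\end{remark}

\begin{remark}
In a block upper-triangular algebra any two indices are comparable, so condition (i) holds when $n\ge3$. The characterization of Jordan embeddings in \cite[Theorem 1.4]{GPT} is thus a special case of what was proved above. An explicit formula for the Jordan embeddings of an arbitrary SMA into $M_n$, which our argument does not need, is given in \cite[Theorem 4.9]{GT0}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chirvasitu} A.~Chirvasitu, \emph{Eigenvalue collision and exotic preservers on semisimple operators}, preprint, 2026, arXiv:2604.07062.

\bibitem{CGT} A.~Chirvasitu, I.~Gogi\'c, M.~Toma\v{s}evi\'c, \emph{Continuous spectrum-shrinking maps and applications to preserver problems}, preprint, 2025, arXiv:2501.06840.

\bibitem{GPT} I.~Gogi\'c, T.~Petek, M.~Toma\v{s}evi\'c, \emph{Characterizing Jordan embeddings between block upper-triangular subalgebras via preserving properties}, Linear Algebra Appl. \textbf{704} (2025), 192--217, arXiv:2311.09864.

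\bibitem{GT0} I.~Gogi\'c, M.~Toma\v{s}evi\'c, \emph{Jordan embeddings and linear rank preservers of structural matrix algebras}, Linear Algebra Appl. \textbf{707} (2025), 1--48, arXiv:2409.16906.

\bibitem{GT} I.~Gogi\'c, M.~Toma\v{s}evi\'c, \emph{An extension of Petek-\v{S}emrl preserver theorems for Jordan embeddings of structural matrix algebras}, J. Math. Anal. Appl. \textbf{549} (2025), 129497, arXiv:2411.11092.

\bibitem{Herstein} I.~N.~Herstein, \emph{Jordan homomorphisms}, Trans. Amer. Math. Soc. \textbf{81} (1956), 331--341.

\bibitem{Mushtari} D.~Kh.~Mushtari, \emph{The Gleason theorem for the field of rational numbers and residue fields}, Mat. Zametki \textbf{64} (1998), no.~4, 584--591.

\bibitem{MM} D.~Kh.~Mushtari, M.~S.~Matveichuk, \emph{Charges on the logic of skew projectors}, Dokl. Akad. Nauk SSSR \textbf{283} (1985), no.~1, 43--46.

\bibitem{Petek} T.~Petek, \emph{Spectrum and commutativity preserving mappings on triangular matrices}, Linear Algebra Appl. \textbf{357} (2002), 107--122.

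\bibitem{PetekSemrl} T.~Petek, P.~\v{S}emrl, \emph{Characterization of Jordan homomorphisms on $M_n$ using preserving properties}, Linear Algebra Appl. \textbf{269} (1998), 33--46.

\bibitem{Semrl} P.~\v{S}emrl, \emph{Characterizing Jordan automorphisms of matrix algebras through preserving properties}, Oper. Matrices \textbf{2} (2008), 125--136.

\end{thebibliography}

\end{document}
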